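# Envy-Freeness with Linear Total Subsidy for up to $n^{3/2}$ Goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of $m$ indivisible goods among $n$ agents with arbitrary monotone valuations, scaled so that no good adds more than one dollar to the value of any bundle. Envy can be removed by paying subsidies. A total of $n-1$ dollars is sometimes necessary, and it is enough for additive valuations. Whether a linear total is enough for monotone valuations has been open since the work of Brustle, Dippel, Narayan, Suzuki and Vetta. The best general bound, due to Dupré la Tour, Mackenzie and Suzuki, is $O(n\log n)$.

We give a deterministic polynomial-time algorithm that allocates every good and eliminates envy with a total subsidy of
$$2n+O\big(n\log(1+m/n^{3/2})\big).$$
The worst-case total subsidy is therefore $\Theta(n)$ whenever $m=O(n^{3/2})$. If $m=o(n^{3/2})$, the total is at most $(2+o(1))n$ and all but $o(n)$ agents receive at most two dollars. The algorithm keeps one spare bundle outside the allocation, which confines high subsidies to the few bundles that contain many goods. It also keeps a small reserve of empty bundles, which absorb the last goods. We do not settle the question for larger $m$.

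## 1 Introduction

Suppose that a department must distribute a stock of equipment among its laboratories. The items cannot be split, and a laboratory's value for a collection need not be the sum of its values for the pieces. A microscope may be useless without a camera, and a second camera may add nothing. The department would like no laboratory to prefer another's share. This is already impossible with one item and two laboratories, so the department offers cash along with the equipment. How much cash does it need?

Halpern and Shah [HS19] formalized this question, measuring money so that each good has marginal value at most one dollar. If a single good is worth one dollar to everyone and the rest are worthless, then $n-1$ dollars are needed. For additive valuations, Brustle et al. [BDN+20] proved that this example is the worst. For general monotone valuations no worse example is known, yet the upper bounds are superlinear. They have fallen from $2(n-1)^2$ [BDN+20] to $O(n\log n)$ [DMS26].

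A linear total is easy to obtain when $m=O(n)$. Split the goods evenly and assign the bundles so as to maximize welfare. Every bundle is worth between $0$ and $\lceil m/n\rceil$, so envy-free subsidies differ by at most $\lceil m/n\rceil$. Together with [DMS26], this gives an average subsidy of $O(\min\{m/n,\log n\})$ for $m\ge n$, which is unbounded as soon as the number of goods per agent is unbounded.

We show that the average subsidy stays constant until there are about $\sqrt n$ goods per agent.

### 1.1 Overview of Results and Techniques

Our main result (Theorem 3.1) can be summarized as follows.

> *For monotone valuations, all the goods can be allocated without envy using a total subsidy of $2n+O(n\log(1+m/n^{3/2}))$, which is at most $2n+O(m/\sqrt n)$.*

| Number of goods | From [DMS26] and the even split | This paper |
|---|---|---|
| $n\le m=o(n^{3/2})$ | $O(\min\{m,\ n\log n\})$ | $(2+o(1))n$ |
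| $m=\Theta(n^{3/2})$ | $O(n\log n)$ | $O(n)$ |
| $m=n^{3/2}\,\mathrm{polylog}\,n$ | $O(n\log n)$ | $O(n\log\log n)$ |
| $m=n^{3/2+o(1)}$ | $O(n\log n)$ | $o(n\log n)$ |

*Where the Logarithm Comes From.* We build on the exchange framework of [DMS26]. When a good is added to a bundle, some agent may want the enlarged bundle. She releases her own, which can be enlarged in turn. If this chain returns to its starting point, all of its steps can be carried out together. With only $k$ goods left, the chain must close within $k$ steps, and forcing it to close raises the subsidies of other bundles. Each halving of $k$ costs $O(n)$ dollars, and there are about $\log n$ costly halvings.

*A Spare Bundle.* We allow chains that do not close. The algorithm keeps an $(n+1)$-st bundle that nobody holds. A chain may start by bringing this spare bundle into the allocation, and it may stop as soon as it releases a bundle with fewer than $k/8$ goods. That bundle becomes the new spare. Only the chains that stay among bundles with at least $k/8$ goods must be closed, and there are at most $8m/k$ such bundles. Shrinking $k$ by a constant factor now costs $O(m/k)$ dollars. These costs form a geometric series.

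*Reserved Bundles.* The spare bundle stops helping when $k$ falls to about $m/n$. For the last goods we keep about $\sqrt n$ bundles empty from the start. Each of them needs a subsidy of about $m/n$. Since they are identical, one good can be placed in each of them, all at once, while raising every other subsidy by at most one dollar.

*Limits of the Result.* For $m\ge n^{3/2+\varepsilon}$ with $\varepsilon>0$ fixed, we obtain only the known order $n\log n$. Our bound also concerns the total: a few agents may receive on the order of $m/n$ dollars each.

**Organization.** Section 2 sets up the model. Section 3 gives the algorithm, the main theorem and an outline of its proof. Section 4 shows how to exchange bundles without creating envy, and Section 5 finds the exchanges. Section 6 bounds their cost. Section 7 places the last goods and finishes the proof. Section 8 records two consequences.

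**Related Work.** Halpern and Shah [HS19] introduced the model and characterized the allocations that subsidies can make envy-free. One dollar per agent is known to suffice for additive goods [BDN+20], for additive mixtures of goods and chores [LMS26], for matroid rank valuations [GIK+24], and more generally when all marginal values lie in $\{0,1\}$ [BKNS22].

For monotone valuations, Kawase et al. [KMS+25] improved the bound of [BDN+20] to $(n^2-n-1)/2$ for $n\ge3$. Topological arguments gave $O(n^{3/2}\sqrt{\log n})$, first when $n$ is a prime power and then for all $n$ (see [DS26]).

The closest work is that of Dupré la Tour, Mackenzie and Suzuki [DMS26], who obtain $2+5\log_2 n$ dollars per agent in polynomial time. We take four ideas from their paper: ranking bundles by shortest-path distance to an enlarged bundle, exchanging along disjoint shortest paths, shortcutting a chain until it skips none of its own members, and counting walks to force a repetition. Lemma 4.1 adapts their Exchange Lemma, and Lemma 5.1 is a form of the count behind their Return Lemma. We prove both in the form we need. The spare bundle, the size threshold and the reserved bundles are our additions. Returning a released bundle to a pool of unallocated goods is familiar from work on envy-freeness up to any good with charity [CKMS21].

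## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, $z^+=\max\{z,0\}$ and $S+g=S\cup\{g\}$.

### 2.1 Allocation of Indivisible Goods with Subsidies

There are $n$ agents and a set $G$ of $m$ goods. Agent $i$ has a valuation $v_i:2^G\to\mathbb R$ with $v_i(\emptyset)=0$ and
$$0\le v_i(S+g)-v_i(S)\le1\qquad\text{for all }S\subseteq G,\ g\in G.$$
In particular $0\le v_i(S)\le|S|$. "Polynomial time" means a number of value queries, arithmetic operations and comparisons that is polynomial in $n$ and $m$.

An *allocation* gives the agents pairwise disjoint bundles $A_1,\dots,A_n$. It is *complete* if their union is $G$. Given subsidies $p_1,\dots,p_n\ge0$, agent $i$ has utility $u_i=v_i(A_i)+p_i$. The pair $(A,p)$ is *envy-free* if
$$\ell(i,j):=u_i-v_i(A_j)-p_j\ge0\qquad\text{for all }i,j.$$
We regard a subsidy as attached to its bundle, so it moves when the bundle changes hands.

We use one outside result.

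**Fact 2.1** ([HS19]). *Given $n$ bundles, an assignment of them to the agents that maximizes the sum of values is envy-free under suitable subsidies. The assignment and the subsidies can be computed in polynomial time.*

### 2.2 States and Their Excess

Fix an integer $0\le t\le n/2$. A *state* is an envy-free pair $(A,p)$ in which $t$ of the bundles are marked as *reserved* and are empty. The other $n-t$ bundles are *active*, and so are the agents who currently hold them. The *excess* of a state is
$$\Phi=\sum_{i\text{ active}}\big(\lceil p_i\rceil-1\big)^+ .$$
The active subsidies sum to at most $n-t+\Phi$, and at most $\Phi$ of them exceed one dollar.

### 2.3 Asks and Rankings

Fix a state. Let $d(i,j)$ be the shortest-path distance from $i$ to $j$ in the complete digraph on all $n$ agents with arc lengths $\ell$. The *headroom* of an active agent $r$ is $h_r=(1-p_r)^+$. This is how far her subsidy can rise before it exceeds $\max\{1,p_r\}$.

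**Definition 2.2 (Ask).** The *ask* of an active agent $r$ for a set $Q\subseteq G$ is
$$a_r(Q)=h_r+\min_{j\in[n]}\big\{d(r,j)+u_j-v_j(Q)\big\}.$$
The *ranking* of $Q$ lists the active agents by increasing ask, with ties broken in favor of the smaller index. We write $\tau(Q)=\min_r a_r(Q)$.

Informally, $a_r(Q)$ is the subsidy at which $Q$ sets off a sequence of moves that releases the bundle of $r$, after $r$ has been paid her headroom.

Three properties will be used. For all active $r,x$, all sets $Q$ and all goods $g$,
$$a_r(Q)-1\le a_r(Q+g)\le a_r(Q),\tag{1}$$
$$a_r(A_x)=h_r+d(r,x)+p_x,\tag{2}$$
$$a_r(Q)-h_r\le d(r,x)+a_x(Q)-h_x.\tag{3}$$
Here (1) follows from the bounds on marginal values, and (3) is the triangle inequality. For (2), note that $u_j-v_j(A_x)=\ell(j,x)+p_x$ and $\min_j\{d(r,j)+\ell(j,x)\}=d(r,x)$. In particular, $a_x(A_x)=\max\{1,p_x\}$.

## 3 The Algorithm and Its Guarantee

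### 3.1 The Algorithm

The case $m\le n$ is handled directly in Section 7, so we assume $m>n$ until then. The algorithm maintains a state and a *pool* $P$ of unallocated goods. It works in phases, which are specified in Section 6.

**Algorithm 1.**

1. Set $t=\big\lfloor\frac12\min\{\sqrt n,\ n^2/m\}\big\rfloor$. Start with $n$ empty bundles, zero subsidies and $P=G$. Mark $t$ of the bundles as reserved.
2. While $k:=|P|$ exceeds $t$, run a *spare phase* if $16m/n<k<16n$, and a *plain phase* otherwise.
3. Put the remaining goods into distinct reserved bundles and restore envy-freeness by Lemma 7.1.

### 3.2 Main Result

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. Let $R=Cn\log(1+m/n^{3/2})$. For any $n$ monotone valuations on $m$ goods with marginal values at most one, a complete allocation with envy-free subsidies can be computed in polynomial time such that*

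1. *the total subsidy is at most $2n+R$, and*
2. *at most $R$ agents receive more than two dollars.*

The example from the introduction needs $n-1$ dollars for every $m\ge1$. This gives the following.

**Corollary 3.2.** *For $1\le m=O(n^{3/2})$, the worst-case total subsidy for monotone valuations is $\Theta(n)$. For $1\le m=o(n^{3/2})$, it lies between $n-1$ and $(2+o(1))n$.*

The proof of Theorem 3.1 has four steps.

1. Several bundles can be replaced at once without creating envy. The cost is two dollars for each agent who is passed over in a ranking (Lemma 4.1).
2. Suppose that at most $L$ agents are designated heavy and about $k$ goods are available. Then some chain of replacements either closes or reaches an agent who is not heavy, and it passes over $O(L/k)$ agents per good (Lemma 5.2).
3. A phase shrinks the pool by a constant factor and adds $O(\min\{n,m/k\})$ to the excess (Proposition 6.1).
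4. Filling the reserved bundles costs at most one dollar per agent (Lemma 7.1).

## 4 Exchanges that Preserve Envy-Freeness

Fix a state. An *exchange* is a nonempty list of pairs $(Q_c,r_c)$, where the $r_c$ are distinct active agents, called the *heads*. Writing $q_c=a_{r_c}(Q_c)$, we require the following.

- **(E1)** The sets $Q_c$ are pairwise disjoint, and they are disjoint from the bundles of all agents who are not heads.
- **(E2)** No head precedes $r_c$ in the ranking of $Q_c$.
- **(E3)** $0\le q_c\le\tau(Q_c)+2$.

An active agent is *skipped* if she precedes $r_c$ in the ranking of $Q_c$ for some $c$. By (E2), no head is skipped.

**Lemma 4.1.** *Given an exchange, one can compute in polynomial time a new state in which the bundles of the heads are removed and each $Q_c$ is an active bundle with subsidy $q_c$. All other bundles keep their contents and their status as active or reserved. Moreover:*

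1. *A remaining active bundle with old subsidy $p$ has new subsidy at most $\max\{1,p\}+2$ if its old holder was skipped, and at most $\max\{1,p\}$ otherwise.*
2. *The function $\tau'$ of the new state satisfies $\tau'(S)\ge\tau(S)$ for every $S\subseteq G$, and $\tau'(A_{r_c})\ge1$ for every removed bundle $A_{r_c}$.*

*Proof.* For active $r$, let $e_r=2$ if $r$ is skipped and $e_r=0$ otherwise. Raise the subsidy of each agent $j$ by
$$\delta_j=\min_{r\text{ active}}\{h_r+e_r+d(r,j)\}\ge0,$$
and let $u'_j=u_j+\delta_j$. By the triangle inequality,
$$\delta_j\le\delta_i+\ell(i,j)\qquad\text{for all }i,j.\tag{4}$$
So no old bundle, with its raised subsidy, gives agent $i$ more than $u'_i$.

Exchanging the order of two minima gives, for every $S\subseteq G$,
$$\min_j\{u'_j-v_j(S)\}=\min_{r\text{ active}}\{a_r(S)+e_r\}.\tag{5}$$
For $S=Q_c$ the right side equals $q_c$. Indeed, the head $r_c$ contributes $q_c$. An agent who is not skipped does not precede $r_c$, so she contributes at least $q_c$. A skipped agent contributes at least $\tau(Q_c)+2\ge q_c$. Hence $Q_c$ with subsidy $q_c$ gives no agent $j$ more than $u'_j$.

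It remains to assign the bundles so that every agent $j$ obtains exactly $u'_j$. For each $c$, choose $j_c$ attaining the minimum in the definition of $a_{r_c}(Q_c)$, and choose a simple shortest path $\pi_c$ from $r_c$ to $j_c$. Using (5), then (4) along $\pi_c$, and then $\delta_{r_c}\le h_{r_c}$, we get
$$q_c\le\delta_{j_c}+u_{j_c}-v_{j_c}(Q_c)\le\delta_{r_c}+d(r_c,j_c)+u_{j_c}-v_{j_c}(Q_c)\le q_c .$$
Equality therefore holds throughout. Thus $\delta_{r_c}=h_{r_c}$, inequality (4) is tight on every arc of $\pi_c$, and $Q_c$ gives agent $j_c$ exactly $u'_{j_c}$.

The paths are vertex-disjoint. Suppose that $\pi_c$ and $\pi_{c'}$ share an agent $j$, where $r_{c'}$ has a smaller index than $r_c$. Tightness gives
$$h_{r_{c'}}+d(r_{c'},j)=\delta_j=h_{r_c}+d(r_c,j).$$
Continuing from $j$ along $\pi_c$ shows that $a_{r_{c'}}(Q_c)\le q_c$. Then $r_{c'}$ precedes $r_c$ in the ranking of $Q_c$, contrary to (E2).

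On each path $\pi_c$, let the last agent take $Q_c$, and let every other agent take the bundle of her successor. Agents on no path keep their bundles. This releases exactly the bundles of the heads, and every agent $j$ obtains $u'_j$. All subsidies are nonnegative, so the result is a state.

Part 1 follows from $p_r+\delta_r\le p_r+h_r+e_r=\max\{1,p_r\}+e_r$.

For part 2, headrooms and distances in the new state are nonnegative, so $\tau'(S)\ge\min_j\{u'_j-v_j(S)\}$. By (5), this is at least $\tau(S)$. For $S=A_{r_c}$, it is at least $p_{r_c}+\delta_{r_c}$ by (4), and $p_{r_c}+\delta_{r_c}=p_{r_c}+h_{r_c}\ge1$. $\square$

The next lemma shows that (E3) holds automatically when a head's bundle is enlarged by one good.

**Lemma 4.2.** *Suppose that a list of pairs $(Q_c,r_c)$ satisfies (E2), and that $Q_c=A_x+g$ for some head $x$ and some good $g$. Then $q_c\le\max\{1,p_x\}$, and (E3) holds for $c$.*

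*Proof.* Write $r=r_c$. By (E2), (1) and (2),
$$q_c\le a_x(Q_c)\le a_x(A_x)=\max\{1,p_x\}\le p_x+1.$$
By (1) and (2), we also have $\tau(Q_c)\ge p_x-1$. Hence $q_c\le\tau(Q_c)+2$.

Since $x$ is a head, (E2) gives $a_x(Q')\le a_r(Q')$ for the set $Q'$ paired with $x$. Applying (3) to $Q'$ yields $h_x\le h_r+d(r,x)$. Therefore
$$q_c\ge a_r(A_x)-1=h_r+d(r,x)+p_x-1\ge h_x+p_x-1\ge0.\qquad\square$$

## 5 Chains of Enlarged Bundles

Fix a state, a pool $P$ of goods that no agent holds, and an integer $\lambda\ge1$. Suppose that each active agent has been designated either *heavy* or *light*.

The *shortlist* of a set $Q$ is the shortest prefix of its ranking that has $\lambda$ agents or contains a light agent. If there is no such prefix, it is the whole ranking. So any agent on a shortlist is preceded by at most $\lambda-1$ agents, all of them heavy.

A *chain* of length $b\ge0$ consists of active agents $x_0,\dots,x_b$ and distinct goods $g_1,\dots,g_b\in P$. We require that $x_0,\dots,x_{b-1}$ are heavy and that, for $1\le i\le b$, the agent $x_i$ is on the shortlist of
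$$Q_i=A_{x_{i-1}}+g_i .$$
We call the chain

- *closed* if $b\ge1$, $x_b=x_0$, and $x_0,\dots,x_{b-1}$ are distinct;
- *open* if $x_0,\dots,x_b$ are distinct and $x_b$ is light;
- *clean* if, for each $i\ge1$, no agent of the chain precedes $x_i$ in the ranking of $Q_i$.

### 5.1 Finding a Clean Chain

A set $W$ of words of length $\kappa$ is *closed under splicing* if, whenever $w,w'\in W$ and $w_i=w'_i$, the word $(w_1,\dots,w_i,w'_{i+1},\dots,w'_\kappa)$ is also in $W$.

**Lemma 5.1.** *Let $\kappa\ge1$ be one less than a power of two. Let $W$ be a set of words of length $\kappa$ over at most $L$ letters. If $W$ is closed under splicing and no word of $W$ repeats a letter, then*
$$|W|\le\frac1{\kappa+1}\Big(\frac{4L}{\kappa+1}\Big)^{\kappa}.$$

*Proof.* We use induction. For $\kappa=1$ the bound is $L$. Let $\kappa=2s+1$ with $s\ge1$, and fix a letter $y$. Among the words of $W$ with middle letter $y$, let $W^-$ be the set of prefixes of length $s$, and let $W^+$ be the set of suffixes of length $s$. Both sets are closed under splicing and have no repeated letters.

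Splicing at the middle joins any word of $W^-$ to any word of $W^+$. The two sets therefore use disjoint alphabets, whose sizes have product at most $(L/2)^2$. Applying the induction hypothesis to both and summing over $y$ gives
$$|W|\le L\cdot\frac1{(s+1)^2}\Big(\frac4{s+1}\Big)^{2s}\Big(\frac L2\Big)^{2s}=\frac1{2(s+1)}\Big(\frac{2L}{s+1}\Big)^{2s+1}.$$
This is the claimed bound. $\square$

**Lemma 5.2.** *Let $k,L>0$. Suppose that at most $L$ agents are heavy, that $|P|>k/2$, and that $\lambda=\lceil16L/k\rceil$. Given any active agent $x_0$, one can find in polynomial time either a clean closed chain (which need not contain $x_0$) or a clean open chain that starts at $x_0$.*

*Proof.* Let $\kappa$ be the largest integer at most $|P|$ that is one less than a power of two. Then $\kappa\ge1$ and $\kappa+1>k/4$. Fix distinct goods $g_1,\dots,g_\kappa\in P$. Build a layered digraph with a vertex $(i,x)$ for each $0\le i\le\kappa$ and each active $x$. Draw an arc from $(i-1,x)$ to $(i,y)$ when $x$ is heavy and $y$ is on the shortlist of $A_x+g_i$.

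We claim that some path from $(0,x_0)$ contains a light agent or repeats an agent. Suppose not. Then a shortlist met along such a path contains no light agent. It also omits the current agent, so it is not the whole ranking. Hence it has exactly $\lambda$ members, and there are $\lambda^\kappa$ paths from $(0,x_0)$ to the last layer. Their sequences of agents in layers $1,\dots,\kappa$ use only heavy agents, repeat no agent, and are closed under splicing. This contradicts Lemma 5.1, because $\lambda\ge16L/k>4L/(\kappa+1)$.

By graph search we can thus find a path from $(0,x_0)$ to a light agent, or a path between two vertices with the same agent. If the path repeats an agent, a shortest segment between two occurrences of one agent is a closed chain. Otherwise the path is an open chain from $x_0$.

It remains to make the chain clean. Suppose that a chain agent $x_j$ precedes $x_i$ in the ranking of $Q_i$. Then $x_j$ is also on the shortlist of $Q_i$, so the chain can step from $x_{i-1}$ to $x_j$ using the same good.

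- If the chain is closed, follow it from $x_j$ to $x_{i-1}$ and step back to $x_j$. This closed chain omits $x_i$, so it is shorter.
- If the chain is open and $j>i$, delete $x_i,\dots,x_{j-1}$. This gives a shorter open chain from $x_0$.
- If the chain is open and $j<i$, then $x_j,\dots,x_{i-1},x_j$ is a closed chain.

The third case occurs at most once and does not lengthen the chain. So the process ends with a clean chain after at most $\kappa+1$ steps. $\square$

### 5.2 Executing a Chain

A clean closed chain gives the list of pairs $(Q_i,x_i)$ for $1\le i\le b$. Condition (E1) is immediate, (E2) is cleanness, and (E3) follows from Lemma 4.2. So the list is an exchange.

For a clean open chain we need one more set. Let $T$ be disjoint from the pool and from all held bundles. Suppose that $\tau(T)\ge0$ and that $x_0$ is first in the ranking of $T$. Add the pair $(T,x_0)$ to the pairs $(Q_i,x_i)$. Conditions (E1) and (E2) again hold. The new pair has subsidy $\tau(T)$, so it satisfies (E3), and it skips nobody. Every $x_{i-1}$ is now a head, so Lemma 4.2 gives (E3) for the other pairs.

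To *execute* a chain is to apply Lemma 4.1 to its exchange and remove $g_1,\dots,g_b$ from the pool. Each bundle $A_{x_{i-1}}$ grows to $Q_i$. If the chain is open, then in addition $T$ enters the allocation and $A_{x_b}$ leaves it.

**Lemma 5.3.** *Executing a clean closed chain of length $b$ increases $\Phi$ by at most $2b(\lambda-1)$. Executing a clean open chain of length $b$ increases $\Phi$ by at most $2b(\lambda-1)+(\lceil\tau(T)\rceil-1)^+$. In both cases, if the bundle of a light agent had subsidy at most one and stays in the allocation, it still has subsidy at most one.*

*Proof.* By Lemma 4.2, $Q_i$ contributes no more to $\Phi$ than $A_{x_{i-1}}$ did. At most $b(\lambda-1)$ agents are skipped, and all of them are heavy. The claims follow from part 1 of Lemma 4.1. $\square$

## 6 The Cost of a Phase

Throughout a phase, $k$ denotes the size of the pool at the start of that phase.

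**Plain phase.** All active agents are heavy. Set $L=n$ and $\lambda=\lceil16L/k\rceil$. While $|P|>k/2$, find a clean chain by Lemma 5.2 and execute it. The chain is closed, since nobody is light.

**Spare phase.** An active agent is heavy when her current bundle has at least $k/8$ goods. Set $L=8m/k$, which always bounds the number of heavy agents, and set $\lambda=\lceil16L/k\rceil$. Start with a spare bundle $T=\emptyset$. While $|P|>k/2$, perform one of the following steps.

- **(S1)** If $\tau(T)\ge1$ and $|T|<k/4$, move one good from $P$ to $T$.
- **(S2)** Otherwise, apply Lemma 5.2 with $x_0$ the first agent in the ranking of $T$, and execute the chain. If it is open, the released bundle $A_{x_b}$ becomes the new spare bundle $T$.

When the loop ends, return the goods of $T$ to the pool.

**Proposition 6.1.** *Every phase of Algorithm 1 is well defined and runs in polynomial time. A phase that starts with $k$ goods in the pool ends with at most $7k/8$, and it increases $\Phi$ by at most*
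$$32\min\{n,\ 16m/k\}.$$
*If $k\ge16n$, it does not increase $\Phi$.*

*Proof.* The pool never grows inside the loop of a phase. The executed chains therefore have total length at most $k$. Since $\lambda-1<16L/k$, the terms $2b(\lambda-1)$ of Lemma 5.3 sum to at most $32L$.

*Plain phases.* Each chain uses at least one good, so the phase ends after at most $k$ chains, with $|P|\le k/2$. If $k\ge16n$, then $\lambda=1$ and $\Phi$ does not increase. Otherwise the algorithm chose a plain phase because $k\le16m/n$. The increase is then at most $32n=32\min\{n,16m/k\}$.

*Spare phases.* Here $16m/n<k<16n$. We maintain two invariants.

- **(I1)** $\tau(T)\ge0$.
- **(I2)** Every active bundle with subsidy above one has at least $k/8$ goods.

Invariant (I1) holds for $T=\emptyset$. Step (S1) preserves it by (1), and step (S2) preserves it by part 2 of Lemma 4.1. So open chains can always be executed.

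For (I2), note that $k$ decreases from phase to phase. The only plain phases before a spare phase are thus those with $k\ge16n$, and they leave $\Phi=0$. Hence (I2) holds at the start of the first spare phase. It carries over from one spare phase to the next, because the threshold decreases. Within a phase, Lemma 5.3 shows that bundles of light agents keep subsidy at most one, and enlarged bundles come from heavy agents. Finally, if $T$ enters with subsidy $\tau(T)>1$, then $|T|\ge k/4$, since otherwise step (S1) would have been taken.

Next we bound the number of steps. Every step takes a good from the pool, except for the execution of an open chain of length zero. After any open chain, the new spare has fewer than $k/8$ goods, and it satisfies $\tau(T)\ge1$ by part 2 of Lemma 4.1. The next step, if there is one, is therefore (S1). So the phase has at most $2k+1$ steps.

At all times $|T|<k/4+1$. Since $m>n$, we have $k>16$. The final pool therefore has fewer than $k/2+k/4+1<7k/8$ goods.

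It remains to bound the terms $(\lceil\tau(T)\rceil-1)^+$. Such a term is positive only when $T$ enters with at least $k/4$ goods. That bundle had fewer than $k/8$ goods when it became the spare, so it has since taken more than $k/8$ goods from the pool. This happens at most $8$ times in the phase.

At such a moment, let $r$ hold a smallest active bundle. Then
$$|A_r|\le \frac m{n-t}\le\frac{2m}n<\frac k8,$$
so $p_r\le1$ by (I2). Taking $j=r$ in Definition 2.2 gives
$$\tau(T)\le a_r(T)\le h_r+u_r=1+v_r(A_r)\le1+|A_r|.$$
Each positive term is thus at most $2m/n$. Using $k<16n$, the total increase of $\Phi$ is at most
$$32\cdot\frac{8m}k+\frac{16m}n\le\frac{512m}k=32\min\{n,\ 16m/k\}.\qquad\square$$

**Corollary 6.2.** *For any $0\le t\le n/2$ and any integer $s\ge0$, running phases until $|P|\le s$ produces a state with*
$$\Phi=O\Big(n\log\Big(1+\frac m{n(s+1)}\Big)\Big).$$

*Proof.* The proof of Proposition 6.1 uses only $t\le n/2$. Number the phases $j=0,1,\dots$ backwards from the last. Phase $j$ starts with at least $(s+1)(8/7)^j$ goods. With $z=16m/(n(s+1))$, we obtain
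$$\Phi\le32n\sum_{j\ge0}\min\{1,\ z(7/8)^j\}.$$
The sum is at most $8z$ if $z\le1$, and at most $9+\log_{8/7}z$ otherwise. In both cases it is $O(\log(1+z))$. $\square$

## 7 Placing the Last Goods

In an envy-free pair, all empty bundles carry the same subsidy $\mu$. Their holders have utility exactly $\mu$, every agent has utility at least $\mu$, and no subsidy exceeds $\mu$.

**Lemma 7.1.** *Let $(A,p)$ be envy-free, and let a nonempty collection of its bundles be reserved and empty, with subsidy $\mu\ge1$. Put at most one unallocated good into each reserved bundle. One can compute in polynomial time an envy-free assignment of the resulting bundles in which every reserved bundle has subsidy in $[\mu-1,\mu]$ and every other bundle $A_j$ has subsidy in $[p_j,p_j+1]$.*

*Proof.* Apply Fact 2.1 to the new bundles. Shift all the resulting subsidies by a common amount so that the largest subsidy of a reserved bundle is $\mu$, allowing negative subsidies for the moment. Every agent now has utility at least $\mu$. A reserved bundle is worth at most one to its holder, so its subsidy lies in $[\mu-1,\mu]$.

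Let $u_i$ and $\ell$ refer to the original pair. Write the new utility of agent $i$ as $u_i+\alpha_i$, and the new subsidy of an unreserved bundle $A_j$ as $p_j+\beta_j$. Envy-freeness gives
$$\alpha_i\ge\beta_j-\ell(i,j),\quad\text{with equality if $i$ receives }A_j.\tag{6}$$
For a real number $z$, let $\bar z=\min\{1,z^+\}$. Keep the new assignment and the new reserved subsidies, but give each unreserved bundle $A_j$ the subsidy $p_j+\bar\beta_j$. We show that each agent $i$ obtains $u_i+\bar\alpha_i$ from her own bundle and no more from any other.

The map $z\mapsto\bar z$ is nondecreasing and $1$-Lipschitz, and $\ell(i,j)\ge0$. So (6) implies $\bar\alpha_i\ge\bar\beta_j-\ell(i,j)$, and no unreserved bundle gives $i$ more than $u_i+\bar\alpha_i$. A reserved bundle gives her at most $u_i+\alpha_i$, and also at most $\mu+1\le u_i+1$. Hence it too gives her at most $u_i+\bar\alpha_i$.

Now let $\sigma(i)$ be the original holder of the bundle that $i$ receives. If that bundle is unreserved, two uses of (6) give
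$$\alpha_i=\beta_{\sigma(i)}-\ell(i,\sigma(i))\le\beta_{\sigma(i)}\le\alpha_{\sigma(i)}.\tag{7}$$
Consider a cycle of the permutation $\sigma$.

If the cycle involves no reserved bundle, then (7) is tight all around it. So $\ell(i,\sigma(i))=0$ and $\bar\alpha_i=\bar\beta_{\sigma(i)}$ on the cycle, as required.

Otherwise, cut the cycle after each agent who receives a reserved bundle. Each resulting path starts with an original holder of a reserved bundle. She has $\alpha_i\ge0$, because her original utility was $\mu$. Each path ends with a receiver of a reserved bundle. She has $\alpha_i\le1$, because her new utility is at most $\mu+1$. By (7), all the numbers $\alpha$ and $\beta$ along the path lie in $[0,1]$. They are unchanged by the truncation, so every agent $i$ on the path obtains $u_i+\bar\alpha_i$. $\square$

*Proof of Theorem 3.1.* If $m\le n$, start from $n$ empty bundles with subsidy one each, regard all of them as reserved, and apply Lemma 7.1. Every agent receives at most one dollar.

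Now let $m>n$ and $\rho=m/n^{3/2}$. The choice of $t$ in Algorithm 1 gives $t\le n/2$, as well as
$$\frac m{n(t+1)}\le2\max\{\rho,\rho^2\}\qquad\text{and}\qquad t\le\frac{2tm}n\le n\min\{\rho,1\}.$$
By Corollary 6.2 with $s=t$, Step 2 ends with $\Phi=O(n\log(1+\rho))$. The quantities $t$ and $2tm/n$ satisfy the same bound.

If $t=0$, the allocation is already complete. Its total subsidy is at most $n+\Phi$, and at most $\Phi$ agents receive more than one dollar.

Suppose that $t\ge1$, and let $\mu$ be the subsidy of the reserved bundles. If $\mu<1$, raise all subsidies by $1-\mu$. No subsidy exceeded $\mu$, so this keeps $\Phi=0$. We may therefore assume $\mu\ge1$. Averaging $\mu\le u_i$ over the active agents gives
$$\mu\le1+\frac{m+\Phi}{n-t},\qquad\text{and hence}\qquad t\mu\le t+\frac{2tm}n+\Phi .$$
At most $t$ goods remain, so Lemma 7.1 completes the allocation. Its total subsidy is at most
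$$2(n-t)+\Phi+t\mu\le2n+2\Phi+\frac{2tm}n=2n+O\big(n\log(1+\rho)\big).$$
A bundle ends with more than two dollars only if it is reserved or had more than one dollar before Step 3. There are at most $t+\Phi=O(n\log(1+\rho))$ such bundles.

Finally, there are $O(\log m)$ phases, and each runs in polynomial time. $\square$

## 8 Extensions

Goods of small marginal value need not be counted in full. Let $w_g=\max_{i,S}\{v_i(S+g)-v_i(S)\}$ and $w=\sum_{g\in G} w_g$.

**Corollary 8.1.** *For any number of goods, there is a complete envy-free allocation with total subsidy at most $2n+O\big(n\log(1+(w+1)/n^{3/2})\big)$.*

*Proof.* Start from singletons, and merge two groups of goods whenever their weights $w_g$ sum to at most one. At the end, at most one group has weight at most $1/2$, so there are at most $2w+1$ groups. Each group has marginal value at most one. Apply Theorem 3.1 with the groups as goods. $\square$

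The phases also give a linear bound for every $m$ if a $1/n$ fraction of the goods may be left over.

**Corollary 8.2.** *For all $n$ and $m$, one can compute in polynomial time an envy-free allocation with total subsidy $O(n)$ that leaves at most $m/n$ goods unallocated.*

*Proof.* For $m\le n$, use Theorem 3.1. Otherwise apply Corollary 6.2 with $t=0$ and $s=\lfloor m/n\rfloor$. The total subsidy is at most $n+\Phi=O(n)$. $\square$

## 9 Conclusion

With up to $O(n^{3/2})$ goods, monotone valuations need the same order of total subsidy as additive ones. With $o(n^{3/2})$ goods, the upper and lower bounds are within a factor of $2+o(1)$.

Whether a linear total suffices for every $m$ remains open. The spare bundle reduces the pool to about $m/n$ goods at linear cost, while a linear budget pays for about $n^2/m$ reserved bundles. These two quantities meet at $m=n^{3/2}$. For larger $m$, our algorithm pays up to $O(n)$ for each halving of the pool between them, and a cheaper way to cross that range would settle the question. It is also open whether the factor two can be removed, and whether a constant subsidy suffices for every individual agent.
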